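\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.68,vscale=0.72,centering]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Feynman-Kac propagators]{A short proof of the $L^p$ estimates for
  Feynman-Kac propagators with time-dependent reference measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the $L^p \to L^p$ estimates of Eberle and
  Marinelli for Feynman-Kac propagators. The original argument doubles
  the exponent inductively and relies on the Riesz-Thorin theorem. We
  work at one fixed exponent: by H\"older's inequality and
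  conservation of mass, the $L^p$ norm raised to the power $p/(p-1)$
  grows at most linearly in time. This also sharpens the estimates.
  The exponential decay for functions of mean zero is likewise
  obtained without induction.
\end{abstract}

\maketitle

\section{Introduction}
This note gives an elementary proof of the $L^p \to L^p$ bounds of
Eberle and Marinelli \cite{EM10} for Feynman-Kac propagators
$q_{s,t}$. The bounds are used in \cite{EM13} to control the error of
sequential Markov Chain Monte Carlo methods.

Let $\mu_t$, $t \geq 0$, be probability measures with a common finite
support $S$, continuously differentiable in $t$, and put
$H_t := -\frac{\partial}{\partial t}\log\mu_t$. Let $\LL_t$ be Markov
generators on $S$ with $\mu_t(x)\LL_t(x,y)=\mu_t(y)\LL_t(y,x)$, and let
$\lambda_t>0$, both depending continuously on $t$. Given $f:S\to\R$,
the function $u_s=q_{s,t}f$, $0 \leq s \leq t$, is defined by
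\begin{equation}     \label{eq:BWE}
  -\frac{\partial}{\partial s}u_s = \lambda_s\LL_s u_s - H_s u_s,
  \qquad u_t=f.
\end{equation}
Write $\ip{g}{\mu_s}=\int g\,d\mu_s$ and
$\EE_s(g)=-\ip{g\LL_sg}{\mu_s}$. Throughout, $A_s\in\R$ and
$B_s \geq 0$ are constants, for instance the optimal ones, such that
the weighted Poincar\'e inequalities
\begin{equation}     \label{eq:AB}
  -\big\langle H_s\,(g-\ip{g}{\mu_s})^2,\mu_s\big\rangle
  \leq A_s\,\EE_s(g),
  \qquad
  \ip{H_s g}{\mu_s}^2 \leq B_s\,\EE_s(g)
\end{equation}
hold for every $g:S\to\R$.

The main theorem of Eberle and Marinelli \cite[Theorem~6]{EM10} says
that if $p \geq 2$ and
\begin{equation}     \label{eq:hyp}
  \lambda_s \ \geq\ \frac{p}{4}\,A_s + \frac{p(p+3)}{4}\,tB_s
  \qquad \forall s\in[0,t],
\end{equation}
then, for every $s\in[0,t]$ and $f:S\to\R$,
\begin{align}
  \|q_{s,t}f\|_{L^p(\mu_s)} &\leq 2^{1/4}\|f\|_{L^p(\mu_t)},
  \label{eq:EM1}\\
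  \|q_{s,t}f\|_{L^p(\mu_s)} &\leq \|f\|_{L^p(\mu_t)}
     + 2^{1/4}\|f\|_{L^{p/2}(\mu_t)}. \label{eq:EM2}
\end{align}
Their proof rests on an energy inequality which bounds the growth of
the $L^p$ norm by the $L^{p/2}$ norm. They go from $p=1$ to $p=2$,
fill the interval $[1,2]$ by the Riesz-Thorin theorem, and reach a
general $p$ by repeated doubling. They then return to the energy
inequality to obtain \eqref{eq:EM2}.

We show that the energy inequality is needed only once, at the given
exponent. H\"older's inequality bounds the $L^{p/2}$ norm in terms of
the $L^p$ norm itself and the $L^1$ norm, and $q_{s,t}$ does not
increase the latter. With $p':=p/(p-1)$, a single integration then
leads from \eqref{eq:hyp} to
\begin{equation}     \label{eq:one}
  \|q_{s,t}f\|_{L^p(\mu_s)}^{p'} \ \leq\ \|f\|_{L^p(\mu_t)}^{p'}
  + \frac{1}{p+3}\,\|f\|_{L^1(\mu_t)}^{p'}.
\end{equation}
This contains \eqref{eq:EM1} with a smaller constant, and
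\eqref{eq:EM2} with $L^1$ in place of $L^{p/2}$.

\begin{rmk}
  (i) We know of no earlier proof of \eqref{eq:EM1} and \eqref{eq:EM2}
  other than the original one. Doubling of the exponent is also the
  route to the discrete-time analogues of Schweizer \cite{Sch}.
  Cattiaux, Guillin and Roberto \cite[\S2]{CGR} combine it with
  Riesz-Thorin interpolation to prove $L^p$ decay for symmetric
  diffusion semigroups.

  (ii) The energy inequality, Lemma~\ref{lem:energy} below, is not
  new. It is a rearrangement of the computation in
  \cite[Lemma~4 and Proposition~5]{EM10}, and we prove it in full. See
  \cite{LP} for related $L^p$ theory of generators perturbed by a
  potential, with a fixed reference measure.

  (iii) Closing an energy inequality by means of the mass is a
  classical idea of Nash \cite{Nash}, see also Alikakos \cite{Ali}.
  The case of H\"older's inequality that we need was used by Vempala
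  and Wibisono \cite{VW}, in the form of monotonicity of R\'enyi
  divergences, for Langevin dynamics with a fixed target. What we add
  is the observation that it replaces both the induction and the
  operator interpolation in \cite{EM10}, and the resulting bound
  \eqref{eq:one}.
\end{rmk}

Section~\ref{sec:prelim} recalls some standard facts, with proofs, and
Section~\ref{sec:glob} proves the main theorem. Section~\ref{sec:zero}
is a complement, in which we remove the induction from the decay
estimate \cite[Theorem~8]{EM10} as well. The $L^p\to L^q$ bound
\cite[Theorem~11]{EM10} is a separate result, based on logarithmic
Sobolev inequalities, and is not considered here.

\section{Preliminaries and notation}     \label{sec:prelim}
By reversibility,
\begin{equation}     \label{eq:df}
  \EE_s(f,g) := -\ip{f\LL_s g}{\mu_s}
  = \frac12\sum_{x\neq y}(f(y)-f(x))(g(y)-g(x))\,\mu_s(x)\LL_s(x,y).
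\end{equation}
Taking $f=1$ gives $\ip{\LL_sg}{\mu_s}=0$. Summing
$\frac{\partial}{\partial s}\mu_s=-H_s\mu_s$ over $S$ gives
$\ip{H_s}{\mu_s}=0$.

\begin{prop}     \label{prop:prelim}
  Let $0\leq s\leq t$, $p\geq2$ and $f:S\to\R$. Then
  \begin{itemize}
  \item[(i)] $\ip{q_{s,t}f}{\mu_s}=\ip{f}{\mu_t}$ and
    $\|q_{s,t}f\|_{L^1(\mu_s)}\leq\|f\|_{L^1(\mu_t)}$;
  \item[(ii)] $\EE_s(|f|^{p-2}f,f)\geq
    \frac{4(p-1)}{p^2}\,\EE_s(|f|^{p/2})$ (Stroock-Varopoulos
    inequality).
  \end{itemize}
\end{prop}
\begin{proof}
  (i) By \eqref{eq:BWE},
  $\frac{d}{ds}\ip{u_s}{\mu_s}=-\lambda_s\ip{\LL_su_s}{\mu_s}=0$. The
  linear system \eqref{eq:BWE} has nonnegative off-diagonal
  coefficients, so $q_{s,t}$ preserves positivity. Hence
  $\ip{|q_{s,t}f|}{\mu_s}\leq\ip{q_{s,t}|f|}{\mu_s}=\ip{|f|}{\mu_t}$.

  (ii) (Cf.\ \cite[p.~242]{DS}.) For real $a\leq b$, the
  Cauchy-Schwarz inequality gives
  \[
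  \frac{4}{p^2}\big(|b|^{p/2}-|a|^{p/2}\big)^2
  \leq \Big(\int_a^b|z|^{p/2-1}\,dz\Big)^2
  \leq (b-a)\,\frac{|b|^{p-2}b-|a|^{p-2}a}{p-1}.
  \]
  Apply this to each term of \eqref{eq:df}.
\end{proof}

From now on we fix $t\geq0$, $p\geq2$ and $f:S\to\R$, and set
\[
u_s:=q_{s,t}f,\qquad g_s:=|u_s|^{p/2},\qquad
m_s:=\ip{g_s}{\mu_s},\qquad N_s:=\ip{|u_s|^p}{\mu_s}.
\]
A dot denotes the derivative in $s$. All our estimates are trivial for
$f\equiv0$, so we assume $f\not\equiv0$. Then $N_s>0$ on $[0,t]$, by
uniqueness of solutions of linear differential equations.

\section{Global $L^p$ estimates}     \label{sec:glob}
We begin with the energy inequality.

\begin{lemma}     \label{lem:energy}
  For every $\tau>0$ and $s\in[0,t]$,
  \[
  -\frac{\dot N_s}{p-1} \ \leq\
  \Big(A_s+\tau B_s-\frac{4\lambda_s}{p}\Big)\EE_s(g_s)
  + \frac{m_s^2}{\tau}.
  \]
\end{lemma}
\begin{proof}
  We drop the index $s$. By \eqref{eq:BWE} and $\dot\mu=-H\mu$,
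  \begin{equation}     \label{eq:der}
    -\dot N = -p\lambda\,\EE(|u|^{p-2}u,u) - (p-1)\ip{Hg^2}{\mu}.
  \end{equation}
  The first term on the right is at most
  $-(p-1)\frac{4\lambda}{p}\EE(g)$, by
  Proposition~\ref{prop:prelim}\,(ii). For the second,
  $\ip{H}{\mu}=0$ and \eqref{eq:AB} yield
  \begin{align*}
    -\ip{Hg^2}{\mu} &= -\ip{H(g-m)^2}{\mu} - 2m\ip{Hg}{\mu}\\
    &\leq A\,\EE(g) + \tau\ip{Hg}{\mu}^2 + m^2/\tau
    \ \leq\ (A+\tau B)\,\EE(g) + m^2/\tau. \qedhere
  \end{align*}
\end{proof}

The next step takes the place of the induction and the interpolation.

\begin{prop}     \label{prop:lin}
  Let $\tau>0$, and suppose that
  $\lambda_s\geq\frac p4(A_s+\tau B_s)$ on $[0,t]$. Then, for every
  $s\in[0,t]$,
  \[
  \|q_{s,t}f\|_{L^p(\mu_s)}^{p'} \ \leq\ \|f\|_{L^p(\mu_t)}^{p'}
  + \frac{t-s}{\tau}\,\|f\|_{L^1(\mu_t)}^{p'}.
  \]
\end{prop}
\begin{proof}
  We have $g_s=|u_s|^{p'/2}\,(|u_s|^p)^{1-p'/2}$ and $p'\leq2$. Hence,
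  by H\"older's inequality and Proposition~\ref{prop:prelim}\,(i),
  \[
  m_s^2 \ \leq\ \|u_s\|_{L^1(\mu_s)}^{p'}\,N_s^{2-p'}
  \ \leq\ \|f\|_{L^1(\mu_t)}^{p'}\,N_s^{2-p'}.
  \]
  Since $\|u_s\|_{L^p(\mu_s)}^{p'}=N_s^{p'-1}$ and $p'-1=1/(p-1)$,
  Lemma~\ref{lem:energy} gives
  \[
  -\frac{d}{ds}\|u_s\|_{L^p(\mu_s)}^{p'}
  \ =\ -\frac{\dot N_s}{p-1}\,N_s^{p'-2}
  \ \leq\ \frac{m_s^2}{\tau}\,N_s^{p'-2}
  \ \leq\ \frac1\tau\,\|f\|_{L^1(\mu_t)}^{p'}.
  \]
  Integrate over $[s,t]$.
\end{proof}

The main theorem is obtained by choosing $\tau$.

\begin{thm}     \label{thm:main}
  Suppose that \eqref{eq:hyp} holds for some $t\geq0$ and $p\geq2$.
  Then, for every $s\in[0,t]$ and $f:S\to\R$,
  \begin{itemize}
  \item[(i)] $\|q_{s,t}f\|_{L^p(\mu_s)}\leq
    e^{1/9}\,\|f\|_{L^p(\mu_t)}$;
  \item[(ii)] $\|q_{s,t}f\|_{L^p(\mu_s)}\leq
    \|f\|_{L^p(\mu_t)}+(p+3)^{-1/p'}\,\|f\|_{L^1(\mu_t)}$.
  \end{itemize}
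  In particular, \eqref{eq:EM1} and \eqref{eq:EM2} hold.
\end{thm}
\begin{proof}
  There is nothing to prove if $t=0$. Otherwise,
  Proposition~\ref{prop:lin} with $\tau=(p+3)t$ gives \eqref{eq:one}.
  Taking $p'$-th roots we get (ii). We also get (i), because
  $\|f\|_{L^1(\mu_t)}\leq\|f\|_{L^p(\mu_t)}$ and
  \[
  \Big(1+\frac1{p+3}\Big)^{1/p'} \leq\ \exp\frac{p-1}{p(p+3)}
  \ \leq\ e^{1/9},
  \]
  the last inequality being equivalent to $(p-3)^2\geq0$. Finally,
  $e^{1/9}<2^{1/4}$ and
  $\|f\|_{L^1(\mu_t)}\leq\|f\|_{L^{p/2}(\mu_t)}$.
\end{proof}

\begin{rmk}
  Since $7/6<2^{1/4}$, Proposition~\ref{prop:lin} with $\tau=6t$ also
  implies \eqref{eq:EM1} and \eqref{eq:EM2}. These two bounds
  therefore remain true when the factor $p+3$ in \eqref{eq:hyp} is
  lowered to $\min(p+3,6)$. Thus it suffices that $\lambda_s$ grow
  linearly in $p$, rather than quadratically.
\end{rmk}

\section{Exponential decay for functions with $\mu_t$ mean zero}
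\label{sec:zero}
Let $C_s\geq0$ be such that
$\operatorname{Var}_{\mu_s}(g)\leq C_s\,\EE_s(g)$ for every
$g:S\to\R$. The following result contains \cite[Theorem~8]{EM10},
where (ii) is proved for $p=2^n$ by induction on $n\geq1$. Part (i) is
the same $L^2$ computation as there. For (ii) we compare the $L^p$
norm directly with the $L^2$ norm. For time-homogeneous diffusions, a
different comparison of these two norms appears in \cite[\S3]{CGR}.

\begin{thm}     \label{thm:zero}
  Suppose that $\ip{f}{\mu_t}=0$.
  \begin{itemize}
  \item[(i)] If $\alpha\geq0$ and $\lambda_s\geq\frac12A_s+\alpha C_s$
    on $[0,t]$, then
    \[
    \|q_{s,t}f\|_{L^2(\mu_s)}\leq e^{-\alpha(t-s)}\|f\|_{L^2(\mu_t)}
    \qquad\forall s\in[0,t].
    \]
  \item[(ii)] Let $p\in\{2\}\cup[4,\infty)$, $\alpha,\beta>0$ and
    $K:=2+(\alpha\beta)^{-1}$. If
    $\lambda_s\geq\frac p4A_s+\beta\frac{p-1}{4}B_s+\alpha\frac p2C_s$
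    on $[0,t]$, then
    \[
    \|q_{s,t}f\|_{L^p(\mu_s)}\leq
    \sqrt K\,e^{-\alpha(t-s)}\|f\|_{L^p(\mu_t)}
    \qquad\forall s\in[0,t].
    \]
  \end{itemize}
\end{thm}
\begin{proof}
  (i) Take $p=2$. By Proposition~\ref{prop:prelim}\,(i) we have
  $\ip{u_s}{\mu_s}=0$, so \eqref{eq:der} and \eqref{eq:AB} give
  $\dot N_s\geq(2\lambda_s-A_s)\EE_s(u_s)\geq2\alpha N_s$. Hence
  $e^{-2\alpha s}N_s$ is nondecreasing.

  (ii) With $\tau:=\beta/p'$, the hypothesis reads
  $4\lambda_s/p\geq A_s+\tau B_s+2\alpha C_s$. Since
  $2\lambda_s\geq4\lambda_s/p$, part (i) applies, and this settles the
  case $p=2$. Let $p\geq4$. Lemma~\ref{lem:energy} and
  $C_s\EE_s(g_s)\geq N_s-m_s^2$ yield
  \begin{equation}     \label{eq:dec}
    \dot N_s \ \geq\ 2\alpha(p-1)N_s-\alpha(pK-2)\,m_s^2.
  \end{equation}
  It is enough to prove the claim at a point $r\in[0,t]$ where
  $s\mapsto e^{\alpha p(t-s)}N_s$ is maximal. The case $r=t$ is
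  trivial. If $r<t$, then $\dot N_r\leq\alpha pN_r$, and
  \eqref{eq:dec} gives
  \[
  N_r\leq D\,m_r^2,\qquad D:=\frac{pK-2}{p-2}.
  \]
  Since $2\leq p/2\leq p$, H\"older's inequality gives
  $m_r^2\leq\ip{u_r^2}{\mu_r}^{p/(p-2)}N_r^{(p-4)/(p-2)}$. Combining
  the two bounds, we obtain
  \[
  \|u_r\|_{L^p(\mu_r)}^2\ \leq\ D^{1-2/p}\,\|u_r\|_{L^2(\mu_r)}^2.
  \]
  By the inequality of arithmetic and geometric means,
  $D^{1-2/p}\leq(1-\frac2p)D+\frac2p=K$. The claim at $r$ now follows
  from (i) and $\|f\|_{L^2(\mu_t)}\leq\|f\|_{L^p(\mu_t)}$.
\end{proof}

\end{document}
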